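\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tM}{\widetilde M}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{Divergent formal CR-embeddings into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32H02, 32V20, 32V30, 32V40}
\keywords{Formal holomorphic map, divergence, minimality, strongly
pseudoconvex CR-submanifold, Artin approximation}

\begin{abstract}
A formal map sending a real-analytic generic submanifold $M$ into a sphere is
known to converge if $M$ is minimal at the base point. We show that minimality
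at all points outside a real hypersurface of $M$ is not enough. In every
positive CR-dimension and every codimension $d\ge3$ we construct such an $M$
that embeds into a sphere formally, and even smoothly, but has no real-analytic
CR-embedding into any sphere, nor into any real-algebraic set without complex
curves. In codimension two the same holds with a strongly pseudoconvex
real-algebraic hypersurface in place of the sphere. We also obtain strongly
pseudoconvex submanifolds, minimal at a generic point, that are formally but
not biholomorphically equivalent.
\end{abstract}

\maketitle

\section{Introduction and results}

Many rigidity theorems for mappings of real submanifolds in complex space rest
on two hypotheses. The target should contain no complex curves, and the source
should be minimal, so that information can travel along complex tangential
directions. A connected real-analytic generic submanifold that is minimal at
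one point is minimal outside a proper real-analytic subset, and sometimes this
is all that is needed. It suffices in the algebraicity theorem of {\sc Zaitsev}
\cite{Z99}, because algebraicity can be tested at any point. A formal power
series, however, lives at one point only, and the general convergence theorems
require minimality at that very point.

Let $M$ be a real-analytic generic submanifold that is minimal at $0$.
{\sc Meylan, Mir} and {\sc Zaitsev} \cite{MMZa} proved that a formal map sending
$(M,0)$ into a real-algebraic set can be approximated to any order by
convergent ones, and that it converges if the target contains no complex curves.
{\sc Lamel} and {\sc Mir} extended the convergence statement to strongly
pseudoconvex real-analytic targets \cite{LM17}, and then to all real-analytic
sets without complex curves \cite{LM18}. Some minimality is necessary, as the
formal maps from $\R\subset\C$ into the unit circle show. This leaves the
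following problem.

\smallskip
{\em Suppose that $M$ is connected and minimal at some point, not necessarily
at $0$. Must a formal map sending $(M,0)$ into a sphere, or into another
strongly pseudoconvex hypersurface, converge? If not, can it be approximated by
convergent maps with the same target?}
\smallskip

We answer both questions in the negative (see \S\ref{notation} for the
terminology).

\begin{Thm}\label{sphere}
Let $n\ge1$ and $d\ge3$. There is a real-analytic generic submanifold
$M\subset\C^{n+d}$ of codimension $d$ through $0$, minimal at every point
outside a real-analytic hypersurface $S\subset M$, with the following
properties.
\begin{enumerate}
\item[(i)] A divergent formal embedding $f$ sends $(M,0)$ into the unit sphere
of $\C^{2n+d}$.
\item[(ii)] $f$ is the Taylor series of a $C^\infty$ CR-embedding of $M$ into
that sphere, which is real-analytic outside $S$.
\item[(iii)] Let $F$ be a germ of a holomorphic map sending $(M,0)$ into a
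real-algebraic set $M'\subset\C^{m'}$, with $m'$ arbitrary. If $M'$ contains no
complex curve through $F(0)$, then $dF(0)$ is not injective on $T_0M$.
\end{enumerate}
\end{Thm}

Thus $f$ cannot be approximated even to first order, and raising the dimension
of the sphere does not help. In codimension two we use a different target, and
the failure of approximation is complete.

\begin{Thm}\label{two}
Let $n\ge1$. There are a real-analytic generic submanifold $M\subset\C^{n+2}$ of
codimension two through $0$, minimal at every point outside a real-analytic
hypersurface $S\subset M$, and a strongly pseudoconvex real-algebraic
hypersurface $N\subset\C^{n+2}$ with the following properties.
\begin{enumerate}
\item[(i)] A divergent invertible formal map sends $(M,0)$ into $N$.
\item[(ii)] This map is the Taylor series of a $C^\infty$ CR-embedding of $M$
into $N$, which is real-analytic outside $S$.
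\item[(iii)] Every germ of a holomorphic map sending $(M,0)$ into $N$, or into
any real-algebraic set without complex curves, is constant.
\end{enumerate}
\end{Thm}

The same construction bears on the equivalence problem.

\begin{Cor}\label{equiv}
For all $n\ge1$ and $d\ge2$ there are germs at $0$ of strongly pseudoconvex
real-analytic generic submanifolds $M,\tM\subset\C^{n+d}$ of codimension $d$,
each minimal outside a real hypersurface, that are formally equivalent and
$C^\infty$ CR-equivalent, but not biholomorphically equivalent.
\end{Cor}

The closest earlier work is due to {\sc Kossovskiy} and {\sc Shafikov}
\cite{KS}, who found the first formally but not biholomorphically equivalent
CR-submanifolds. {\sc Kossovskiy} and {\sc Lamel} \cite{KL} then found smooth
non-analytic CR-diffeomorphisms between Levi-nonflat real-analytic
hypersurfaces. The idea of producing divergence from an irregular singular point
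of a differential equation is theirs. Their examples are built on nonminimal
hypersurfaces. Such hypersurfaces contain complex curves, so they do not decide
the problem above. To our knowledge, Theorems~\ref{sphere} and \ref{two} give the
first divergent maps from a somewhere minimal source into a target without
complex curves. We refer to \cite{LM19} for a survey of the minimal and
nonminimal cases.

The examples show that several further results are sharp. Formal equivalences
converge for Levi-nondegenerate hypersurfaces \cite{CM}, and for holomorphically
nondegenerate generic submanifolds that are minimal at the base point
\cite{BMR}. By Corollary~\ref{equiv}, minimality at a generic point cannot
replace the last hypothesis, even under strong pseudoconvexity. By
Theorem~\ref{sphere}\,(ii), the same is true for the holomorphic extension
theorem of \cite{MMZb}. Finally, {\sc Mir} \cite{Mi16} proved the approximation
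property for real-algebraic targets when the CR-orbits of the source have
constant dimension and codimension at most one. Our orbits have codimension at
most one, so the constancy of the dimension cannot be omitted there. We do not
treat sources of codimension one, and we do not know whether the target in
Theorem~\ref{two} can be taken to be a sphere.

The construction starts from a minimal real-algebraic submanifold $N$ that is
ruled by real lines of direction $e^{i\theta}$. We cut it by the transcendental
equation $\im(1/w)=-\theta$. On the resulting submanifold $\tM$, translation by
Euler's divergent series $E(w)$ has a divergent component along the lines and a
convergent component across them. It therefore carries $\tM$ to a submanifold
$M$ that is again real-analytic. This is done in \S\ref{construction}. To rule
out holomorphic maps, we prove in \S\ref{transcendence} that $\theta$ is
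transcendental over the ring generated by holomorphic, antiholomorphic and
algebraic functions. In \S\ref{main} we deduce that a holomorphic map from $M$
into a real-algebraic set yields a formal map from all of $N$ into that set,
and there the known convergence theory applies. The proofs are completed in
\S\ref{proofs}.

\section{Notation and definitions}\label{notation}

\subsection{Formal maps and CR-submanifolds}
We use the terminology of \cite{BER}. Let $M\subset\C^m$ be a real-analytic
submanifold through $0$ with real-analytic parametrization $\iota$,
$\iota(0)=0$. A formal holomorphic map $F$ {\em sends $(M,0)$ into} a
real-analytic set $M'$ if $\rho'\circ F\circ\iota\equiv0$ for every
real-analytic germ $\rho'$ at $F(0)$ that vanishes on $M'$. It is enough to test
this on any system of defining functions of $M'$. Indeed, if these vanish on
$F\circ\iota$, then by {\sc Artin}'s theorem \cite{A68} the series
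$F\circ\iota$ is approximated to any order by real-analytic maps with values in
$M'$. We call $F$ a {\em formal embedding} if $dF(0)$ is injective.

Let $M$ be generic, given by $\rho(Z,\bar Z)=0$. Its {\em complexification} is
$\mathcal M=\{\rho(Z,\zeta)=0\}$, and its {\em Segre varieties} are obtained by
fixing $\zeta$. The condition on $F$ then reads
$\rho'(F(Z),\bar F(\zeta))\equiv0$ on $\mathcal M$. The submanifold $M$ is
{\em minimal} at a point if no submanifold of $M$ of smaller dimension through
that point is everywhere tangent to $T^cM$. Equivalently, the $(1,0)$ and $(0,1)$
vector fields and their iterated brackets span the complexified tangent space
at the point. We call $M$ {\em strongly pseudoconvex} if its Levi form is
definite in some characteristic codirection.

A holomorphic germ is {\em algebraic} if it is algebraic over the ring of
polynomials. Algebraic germs are stable under composition, differentiation and
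the implicit function theorem. A {\em real-algebraic set} is the zero set of real
polynomials. A {\em real-algebraic submanifold} is one with algebraic local
defining functions.

\subsection{Two known results}
The first is \cite[Corollary~1.3]{MMZa}.

\begin{Thm}\label{conv}
Let $N$ be a real-analytic generic submanifold, minimal at $0$, and let $G$ be a
formal map sending $(N,0)$ into a real-algebraic set that contains no complex
curve through $G(0)$. Then $G$ converges.
\end{Thm}

The second is due to {\sc Merker} \cite[Theorem~5.1]{Me01}, and extends the
separate algebraicity principle of {\sc Sharipov} and {\sc Sukhov} \cite{SS}.

\begin{Thm}\label{sep}
Let $Q$ be a real-algebraic generic submanifold, minimal at a point $Z_0$, and
let $c$ be holomorphic near $Z_0$. If the restriction of $c$ to every Segre
variety of $Q$ near $Z_0$ is algebraic, then $c$ is algebraic.
\end{Thm}

\section{Construction of the submanifolds}\label{construction}

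Fix $n\ge1$ and $d\ge2$. Put $\eps=1$ if $d=2$ and $\eps=0$ if $d\ge3$. We use
coordinates
\[
Z=(z,u,v,w)\in\C^n\times\C^{d-2}\times\C\times\C .
\]
Submanifolds are understood as sufficiently small representatives of their germs.

\subsection{The algebraic model}
Consider the following functions of a variable $\theta$:
\begin{equation}\label{functions}
\begin{aligned}
\varrho&=\sin2\theta+\cos2\theta-1,&\qquad \alpha&=\cos2\theta-\sin2\theta,\\
q&=\frac{\sin\theta}{\alpha},& p&=\varrho+2q\cos\theta+2(1+\varrho)q^2 .
\end{aligned}
\end{equation}
All four are rational in $e^{i\theta}$. Since $\varrho=2\theta+O(\theta^2)$, we
can invert it and write $\theta=\theta(\varrho)$ near $0$. Then $e^{i\theta}$,
$q$ and $p$ are algebraic functions of $\varrho$, while $\theta$ is not. We
substitute $\varrho=|z|^2$ and define $N\subset\C^{n+d}$ by
\begin{equation}\label{N}
\begin{aligned}
\im(e^{-i\theta}v)&=q+\eps|w|^2\cos\theta,\\
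\im u_1&=p+|w|^2+\sum_{j\ge2}|u_j|^2,\\
\im u_j&=\varrho^{\,j}\qquad(2\le j\le d-2).
\end{aligned}
\end{equation}
For $d=2$ only the first equation is present. The submanifold $N$ is
real-algebraic and generic, of codimension $d-1$.

\begin{Lem}\label{target}
{\rm (i)} If $d=2$, then $N$ is a strongly pseudoconvex hypersurface, and it
coincides near $0$ with a real-algebraic set.

{\rm (ii)} If $d\ge3$, there is a holomorphic embedding $H$ of a neighborhood of
$0\in\C^{n+d}$ into $\C^{2n+d}$ that sends $N$ into the unit sphere.
\end{Lem}

\begin{proof}
(i) The equation of $N$ has the form $\im v=\frac12|z|^2+|w|^2+O(3)$, which gives
the first claim. After division by $\cos\theta$ it reads $R(T_1)=0$, where
$T_1=\tan\theta$ and
\[
R(T)=\im v-T\re v-\frac{T(1+T^2)}{1-2T-T^2}-|w|^2 .
\]
By \eqref{functions}, $T_1$ is a root of $(2+\varrho)T^2-2T+\varrho$. The other
root $T_2$ equals $1$ at the origin, where $R(T_2)=1$. The product $R(T_1)R(T_2)$
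is therefore a rational function of $(Z,\bar Z)$, regular at $0$, whose numerator
defines $N$ near $0$.

(ii) Put
\[
\varphi=(z,v,vz,w,u_2,\dots,u_{d-2})\in\C^{2n+d-1},\qquad g=u_1+(1+i)v^2-2v .
\]
The map $(\varphi,g)$ is an embedding. On $N$ we have $v=e^{i\theta}(s+iq)$ with
$s$ real. Using $(1+i)e^{2i\theta}=\alpha+i(1+\varrho)$ and
$\alpha q=\sin\theta$, we obtain
\begin{align*}
\im\big((1+i)v^2-2v\big)
&=2\alpha qs+(1+\varrho)(s^2-q^2)-2s\sin\theta-2q\cos\theta\\
&=(1+\varrho)|v|^2-2(1+\varrho)q^2-2q\cos\theta .
\end{align*}
Adding the second equation of \eqref{N} gives $\im g=|\varphi|^2$. We let $H$ be
the composition of $(\varphi,g)$ with the Cayley transform.
\end{proof}

\subsection{Translation by Euler's series}\label{euler}
Define
\[
\tM:=N\cap\{\im w=\theta|w|^2\}.
\]
It has the real-analytic parametrization $\tilde\iota(z,y,s,r)$, with
$(z,y,s,r)\in\C^n\times\R^{d-2}\times\R\times\R$, given by
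\[
w=\frac r{1-i\theta r},\qquad
v=e^{i\theta}\big(s+iq+i\eps|w|^2\cos\theta\big),\qquad \re u=y,
\]
where $\im u$ is determined by \eqref{N}. Euler's series
\[
E(w)=\sum_{k\ge0}k!\,w^{k+1}
\]
diverges, and it is the unique formal solution of
\begin{equation}\label{ode}
w^2E'(w)=E(w)-w .
\end{equation}
In contrast, the function
\[
b(r,\theta):=-i\int_0^\theta\frac{r\,e^{-ix}}{1-ixr}\,dx
\]
is analytic near $(0,0)$.

\begin{Lem}\label{identity}
We have
\begin{equation}\label{key}
e^{-i\theta}E\Big(\frac r{1-i\theta r}\Big)=E(r)+b(r,\theta)
\end{equation}
as formal power series in $(r,\theta)$. The same identity holds for real $\theta$
and real $r$ with $\pm r>0$, if $E$ is replaced by a holomorphic solution of
\eqref{ode} in the half-plane $\pm\re w>0$.
\end{Lem}

\begin{proof}
For $w=r/(1-i\theta r)$ we have $\partial w/\partial\theta=iw^2$. By \eqref{ode},
the $\theta$-derivative of the left-hand side of \eqref{key} equals
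\[
e^{-i\theta}\big(-iE(w)+iw^2E'(w)\big)=-ie^{-i\theta}w=\partial b/\partial\theta .
\]
The two sides agree for $\theta=0$. For the second assertion, note that $\re w$
has the sign of $r$ for all real $\theta$.
\end{proof}

We define $M$ to be the image of
\[
\iota:=\tilde\iota+\big(0,0,e^{i\theta}b(r,\theta),0\big).
\]
At the origin, the differentials of $\iota$ and $\tilde\iota$ are the inclusion
$\C^n\times\R^d\subset\C^{n+d}$. Hence $M$ and $\tM$ are real-analytic generic
submanifolds of codimension $d$. On both of them
$\im v=\frac12|z|^2+\eps(\re w)^2+O(3)$, so both are strongly pseudoconvex. They
have in common the real hypersurface
\[
S:=M\cap\{w=0\}=\tM\cap\{w=0\}=N\cap\{w=0\},
\]
which corresponds to $r=0$.

\begin{Pro}\label{formal}
The divergent formal map
\[
\Theta(z,u,v,w):=(z,u,v-E(w),w)
\]
is a formal equivalence from $(M,0)$ to $(\tM,0)$. It is the Taylor series of a
$C^\infty$ CR-diffeomorphism $h\colon M\to\tM$ which extends biholomorphically
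near every point of $M\setminus S$.
\end{Pro}

\begin{proof}
By \eqref{key},
\[
\Theta\circ\iota(z,y,s,r)=\tilde\iota\big(z,y,s-E(r),r\big).
\]
The change of parameters on the right is real and invertible, which proves the
first claim.

For the second, integrate along the ray $\arg x=\pi/4$ to define
\[
I(r)=\int\frac{r\,e^{-x}}{1-rx}\,dx,\qquad r\in\R .
\]
On this ray $|1-rx|\ge1/\sqrt2$, so $I$ is smooth on $\R$. Integration by parts
gives $r^2I'=I-r$. Thus $E_*:=\re I$ is a smooth real solution of \eqref{ode},
and its Taylor series is $E$. The formula
\[
h\circ\iota(z,y,s,r):=\tilde\iota\big(z,y,s-E_*(r),r\big)
\]
defines a smooth diffeomorphism with Taylor series $\Theta$. Equation
\eqref{ode} is linear and nonsingular for $w\ne0$, so $E_*$ extends
holomorphically from each half-line $\pm r>0$ to the half-plane $\pm\re w>0$. By
Lemma~\ref{identity}, outside $S$ the map $h$ is the restriction of
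$(z,u,v-E_*(w),w)$. It is therefore CR on a dense set, and hence everywhere.
\end{proof}

\subsection{Minimality}
Write $\zeta=(\chi,\eta,\nu,\tau)$ for the variables that replace
$(\bar z,\bar u,\bar v,\bar w)$. On complexifications we have
$\varrho=z\cdot\chi$. The complexification $\mathcal N$ of $N$ is given by
\begin{equation}\label{cN}
\begin{aligned}
\nu&=e^{-2i\theta}v-2ie^{-i\theta}(q+\eps w\tau\cos\theta),\\
\eta_1&=u_1-2i\Big(p+w\tau+\sum_{j\ge2}u_j\eta_j\Big),\\
\eta_j&=u_j-2i\varrho^{\,j}\qquad(2\le j\le d-2).
\end{aligned}
\end{equation}
That of $\tM$ is cut out by the further equation
\begin{equation}\label{tau}
\tau=\frac w{1+2i\theta w}.
\end{equation}

We regard $S$ as a real-algebraic generic submanifold of $\C^{n+d-1}$, with
coordinates $X=(z,u,v)$. We shall also need the real-algebraic generic
submanifold
\[
Q:=\{(X,\lambda)\in S\times\C:\ \im(e^{-i\theta}\lambda)=0\}
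\]
near the point $(0,1)$. If $\mu$ replaces $\bar\lambda$, its additional
complexified equation is $\mu=e^{-2i\theta}\lambda$.

\begin{Lem}\label{minimal}
The submanifolds $S$ and $Q$ are minimal at all their points, $N$ is minimal at
$0$, and $M$ and $\tM$ are minimal at all points outside $S$.
\end{Lem}

\begin{proof}
Let $K$ be one of $S$, $Q$, $\tM$, and write its ambient coordinates as $(z,W)$.
The complexified equations of $K$ involve $z$ and $\chi$ only through $\theta$.
Solve them for $W$, differentiate with respect to $\theta$ keeping the conjugate
variables fixed, and express the result $\dot W$ as a function of $(W,\theta)$.
In the coordinates $(z,W,\chi)$ on the complexification, the $(0,1)$ and $(1,0)$
vector fields are spanned respectively by the $\partial/\partial\chi_k$ and by
\[
L_k=\frac{\partial}{\partial z_k}
+\chi_k\,\theta'(z\cdot\chi)\,\dot W\cdot\frac{\partial}{\partial W},
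\qquad 1\le k\le n .
\]

We claim that $K$ is minimal at a point $(z,W)$ with $z\ne0$, provided that the
components of $\dot W$ are linearly independent as functions of $\theta$, with
$W$ fixed. Taking the bracket with $\partial/\partial\chi_l$ differentiates the
coefficients of $L_k$. So if $K$ is not minimal at the point, there is a nonzero
covector $a\cdot dz+c\cdot dW$ such that
\[
a_k+\chi_k\,\theta'(z\cdot\chi)\;c\cdot\dot W=0
\quad\text{for all $k$ and all small $\chi$.}
\]
Setting $\chi=0$ gives $a=0$. As $z\ne0$, it follows that $c\cdot\dot W$ vanishes
identically in $\theta$, which proves the claim.

For $K=\tM$, equations \eqref{cN} and \eqref{tau} give
\begin{equation}\label{dots}
\begin{aligned}
\dot w&=2iw^2,&\qquad \dot v&=2iv+2ie^{i\theta}(\dot q-iq)+R_1,\\
\dot u_j&=2ij\varrho^{\,j-1}\dot\varrho\quad(j\ge2),& \dot u_1&=2i\dot p+R_2 ,
\end{aligned}
\end{equation}
where $R_1$ and $R_2$ are polynomials in $W$, $e^{\pm i\theta}$ and
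$w/(1+2i\theta w)$. These functions are meromorphic in $\theta\in\C$. At
$\theta=\pi/8$ the function $\alpha$ has a simple zero, whereas $\sin\theta$ and
$1+\varrho$ do not vanish. Hence $q$ has a simple pole and $p$ a double pole
there. For small $w$ it follows that $\dot u_1$ has a triple pole and $\dot v$ a
double pole at $\pi/8$. The functions $1,\dot u_2,\dots,\dot u_{d-2}$ are entire.
They are linearly independent, because
$1,\theta,\varrho^2,\dots,\varrho^{d-2}$ are. Thus
$1,\dot v,\dot u_1,\dots,\dot u_{d-2}$ are linearly independent. If $w\ne0$, then
$\dot w$ is a nonzero constant, and the claim applies.

For $K=S$ we put $w=0$ in \eqref{dots} and omit $\dot w$. For $K=Q$ we adjoin in
its place the nonzero constant $\dot\lambda=2i\lambda$. The claim applies in both
cases.

Now consider a point with $z=0$, where $w\ne0$ if $K=\tM$. A submanifold through
it that is tangent to $T^cK$ projects submersively to $\C^n_z$. It therefore
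contains nearby points at which $K$ has been shown to be minimal, and so it is
open in $K$. This settles $S$, $Q$ and $\tM$. The assertion for $M$ follows from
Proposition~\ref{formal}.

Finally, $T^cS\subset T^cN$ along $S$, so the CR-orbit of $0$ in $N$ contains a
neighborhood of $0$ in $S$. It is also tangent at $0$ to the complex $w$-axis.
Since $\dim N=\dim S+2$, the orbit is open in $N$.
\end{proof}

Since $S$ and $M$ have the same CR-dimension, the lemma shows that $M$ has three
local CR-orbits, namely $S$ and its two sides.

\section{Transcendence of the function $\theta$}\label{transcendence}

We use $(X,\chi)$ as coordinates on the complexification of $S$. The conjugate
variables $\Xi=(\chi,\eta,\nu)$ are then algebraic functions $\Xi(X,\chi)$, given
by \eqref{cN} with $w=\tau=0$. Let $\cR\subset\C\{X,\chi\}$ be the subring
generated by
\begin{itemize}
\item the algebraic germs in $(X,\chi)$,
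\item the germs $a(X)$, with $a$ an arbitrary convergent power series,
\item the germs $a(\Xi(X,\chi))$, with $a$ an arbitrary convergent power series.
\end{itemize}

\begin{Pro}\label{trans}
The germ $\theta=\theta(z\cdot\chi)$ is transcendental over $\cR$.
\end{Pro}

We pass to $Q$, where $\theta$ becomes the imaginary part of the holomorphic
function $\log\lambda$. We work in the field of meromorphic germs at
$(X,\lambda,\chi)=(0,1,0)$ on the complexification of $Q$. Let $A$ be the
subfield of germs independent of $\chi$. Let $B$ be the subfield generated by the
algebraic holomorphic germs in $(X,\lambda,\chi)$ and by the germs $a(\Xi,\mu)$
with $a$ holomorphic at $(0,1)$. Put $k:=A\cap B$.

The next lemma is a field-theoretic form of \cite[Proposition~4.16]{Me01}. The
device of differentiating a shortest relation is also used in \cite{CMS} and in
\cite[Proposition~4.3]{MMZa}.

\begin{Lem}\label{disjoint}
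Every element of $k$ is algebraic over $\C(X,\lambda)$, and the fields $A$ and
$B$ are linearly disjoint over $k$.
\end{Lem}

\begin{proof}
Let $c\in k$. Write $c=c_1/c_2$, where $c_1$ and $c_2\not\equiv0$ are polynomials
in the generators of $B$. Since $Q$ is maximally totally real in its
complexification, there is a point of $Q$ near $(0,1)$ at which $c_2\ne0$. Near
that point $c$ is a holomorphic function of $(X,\lambda)$. On a Segre variety of
$Q$, the functions $\chi$ and $a(\Xi,\mu)$ are constant, and $(X,\lambda)$ is an
algebraic function of $z$. Hence $c$ is algebraic on every Segre variety near the
chosen point. By Lemma~\ref{minimal} and Theorem~\ref{sep}, $c$ is algebraic.

For the second assertion, note that the derivations $\partial/\partial\chi_l$
annihilate $A$. They preserve $B$ by the chain rule, because $\Xi$ and $\mu$ are
algebraic. Suppose that some family in $A$ is linearly independent over $k$ but
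not over $B$. Choose a shortest relation
\[
a_0=c_1a_1+\dots+c_ma_m,\qquad c_j\in B,
\]
among its members. Differentiation gives
$\sum_j(\partial c_j/\partial\chi_l)\,a_j=0$, which is shorter and hence trivial.
So every $c_j$ is independent of $\chi$ and lies in $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{trans}}]
Let $A_1\subset A$ be the field generated by $k$ and $\C\{X\}$. The germ
$\log\lambda$ satisfies no nontrivial polynomial equation with coefficients in
$\C\{X\}[\lambda]$, as one sees by fixing a generic value of $X$. By the first
part of Lemma~\ref{disjoint}, it is therefore transcendental over $A_1$. By the
second part, the multiplication map
\[
A_1[\log\lambda]\otimes_kB\longrightarrow(A_1B)[\log\lambda]
\]
is an isomorphism, where $A_1B$ is the ring generated by $A_1$ and $B$. Hence
$\log\lambda$ is transcendental over $A_1B$. This ring contains $\cR$ and
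$\log\mu$. Since
\[
2i\theta=\log\lambda-\log\mu,
\]
the germ $\theta$ is transcendental over $A_1B$, and in particular over $\cR$.
\end{proof}

\section{Main technical result}\label{main}

\begin{Thm}\label{technical}
Let $F$ be a germ of a holomorphic map sending $(M,0)$ into a real-algebraic set
$M'\subset\C^{m'}$. Then the following hold.
\begin{enumerate}
\item[(i)] The formal map $G:=F\circ\Theta^{-1}$ sends $(N,0)$ into $M'$.
\item[(ii)] If $M'$ contains no complex curve through $F(0)$, then $F$ does not
depend on $v$. If in addition $d=2$, then $F$ is constant.
\end{enumerate}
\end{Thm}

\begin{proof}
(i) We have
\[
G(X,w)=F(z,u,v+E(w),w)=\sum_{l\ge0}G_l(X)\,w^l .
\]
Each $G_l$ is a finite linear combination of derivatives of $F$ restricted to
$w=0$, and hence converges. By \eqref{cN}, the complexification $\mathcal N$ has
coordinates $(X,\chi,w,\tau)$, and on it
\[
(\chi,\eta,\nu)=\Xi(X,\chi)+w\tau\,\Xi_1(X,\chi)
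\]
with $\Xi_1$ algebraic. Taylor's formula then shows that the components of both
$G(Z)$ and $\bar G(\zeta)$, restricted to $\mathcal N$, are power series in
$(w,\tau)$ with coefficients in $\cR$. If $\rho'$ is one of the polynomials
defining $M'$, we can therefore write
\begin{equation}\label{expansion}
\rho'\big(G(Z),\bar G(\zeta)\big)\big|_{\mathcal N}
=\sum_{j,l\ge0}c_{jl}\,w^j\tau^l,\qquad c_{jl}\in\cR .
\end{equation}

By Proposition~\ref{formal}, $G$ sends $(\tM,0)$ into $M'$. So the series
\eqref{expansion} vanishes after the substitution \eqref{tau}. The coefficient of
$w^a$ in the resulting identity is
\[
\sum_{m=0}^a(2i\theta)^m\sum_{j+l=a-m}\binom{-l}{m}c_{jl}=0 .
\]
By Proposition~\ref{trans}, each inner sum vanishes. Thus
\[
\sum_{j+l=\kappa}\binom{-l}{m}c_{jl}=0\qquad\text{for all }\kappa,m\ge0 .
\]
Equivalently, $\sum_{l=0}^{\kappa}c_{\kappa-l,l}\,(1+x)^{-l}\equiv0$ as a power
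series in $x$, for every $\kappa$. The functions $(1+x)^{-l}$ are linearly
independent, so all the $c_{jl}$ vanish. This proves (i).

(ii) By (i), Lemma~\ref{minimal} and Theorem~\ref{conv}, the map $G$ converges.
Suppose that some component $G^j$ of $G$ depends on $v$, and let $F^j$ be the
corresponding component of $F$. The convergent series
\[
\Psi(X,w,Y):=G^j(z,u,v-Y,w)-F^j(z,u,v,w)
\]
is then nonzero. Since $F=G\circ\Theta$, it satisfies $\Psi(X,w,E(w))\equiv0$.
Expanding in powers of $X$, we find a nonzero $\psi\in\C\{w,Y\}$ with
$\psi(w,E(w))\equiv0$. By the Newton--Puiseux theorem $E$ converges, which is
false. Hence $G$ does not depend on $v$, and $F=G\circ\Theta=G$.

If $d=2$, the projection of $N$ to the $(z,w)$-space is a submersion. So $F=G$
maps a full neighborhood of $0$ into $M'$. If $F$ were nonconstant, the image of
a suitable complex line would contain a complex curve through $F(0)$ lying in
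$M'$. Therefore $F$ is constant.
\end{proof}

\section{Proofs of Theorems \ref{sphere} and \ref{two} and of Corollary
\ref{equiv}}\label{proofs}

In all three proofs, $M$, $\tM$ and $S$ are as in \S\ref{euler}. The assertions
about minimality are contained in Lemma~\ref{minimal}.

\begin{proof}[Proof of Theorem {\rm\ref{sphere}}]
Let $H$ be the embedding of Lemma~\ref{target}\,(ii), and put $f:=H\circ\Theta$.
Since $\tM\subset N$, Proposition~\ref{formal} shows that $f$ is a formal
embedding that sends $(M,0)$ into the unit sphere. It diverges, because $\Theta$
diverges and $H$ has a local holomorphic left inverse. The map $H\circ h$ has the
properties required in (ii). If $F$ is as in (iii), then by
Theorem~\ref{technical}\,(ii) its differential annihilates the vector
$\partial/\partial\re v\in T_0M$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{two}}]
Take $d=2$. By Lemma~\ref{target}\,(i), $N$ is a strongly pseudoconvex
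hypersurface. Parts (i) and (ii) follow from Proposition~\ref{formal}, since
$\tM\subset N$. By the same lemma, $N$ coincides near $0$ with a real-algebraic
set, and it contains no complex curves. Part (iii) therefore follows from
Theorem~\ref{technical}\,(ii).
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{equiv}}]
We saw in \S\ref{euler} that $M$ and $\tM$ are strongly pseudoconvex, and that
they are formally and smoothly CR-equivalent. By Lemma~\ref{target}, the germ
$(\tM,0)$ embeds holomorphically into a real-algebraic set that contains no
complex curve through the image of $0$. By Theorem~\ref{technical}\,(ii), the
germ $(M,0)$ does not. Hence the two germs are not biholomorphically equivalent.
\end{proof}

\begin{Rem}
In the proof of Proposition~\ref{formal}, one may add to $E_*$ any real multiple
of the function that equals $e^{-1/r}$ for $r>0$ and $0$ for $r\le0$. This gives
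a one-parameter family of smooth CR-embeddings of $M$ into the sphere (into $N$,
if $d=2$). They all agree on one side of $S$, have the same jets along $S$, and
are pairwise distinct near each point of $S$. So the unique jet determination
theorem of \cite{LMR} also requires minimality at the base point.
\end{Rem}

\end{document}
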